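# Exact Right Tail and Density Exponent of Forced Burgers Turbulence in d Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inviscid Burgers equation with a smooth, white-in-time potential force, together with the continuity equation, in any dimension $d\ge2$. In the universal region we determine the right tail of the probability density function (PDF) of the longitudinal velocity difference, including its algebraic prefactor. In three dimensions the PDF of $\xi=\Delta u/r$ is asymptotic to $C\,\xi^{(\sqrt{33}-3)/2}\exp(-\xi^3/3B)$, where $B$ is the forcing strength and $0<C<\infty$. We obtain the corresponding law for the PDF weighted by $\rho^m$, for every $m\le 3/2$. It follows that, given a large positive $\Delta u/r$, the product of the densities at the two points scales in distribution as $(r/\Delta u)^{2\sqrt{33}/3}$. The proof uses no closure or saddle-point approximation, and it takes the shocks into account.

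PACS numbers: 47.27.Gs, 47.40.Ki

## I. Introduction

Small-scale fluctuations in a turbulent flow are far from Gaussian, and a statistical theory should derive their PDF's from the equations of motion. The randomly forced Burgers equation keeps the advective nonlinearity of hydrodynamics while remaining open to exact analysis [1,2].

For smooth large-scale forcing, the PDF of the longitudinal velocity difference $\Delta u$ at separation $r$ has two regions [2,3]. Differences of order $U_{rms}$ are caused by shocks. They are non-universal and make the structure-function exponents saturate at $1$, which Boritchev has proved in every dimension [4]. Differences of order $r$ form the universal region, where

$$P(\Delta u,r)\simeq r^{-1}Q(\Delta u/r). \tag{1}$$

The left tail of $Q$ is algebraic and is attributed to nascent shocks [5,6]. The right tail is expected to have the form

$$Q(\xi)\simeq C\,\xi^{\gamma}\exp(-\xi^3/3B),\qquad \xi\to+\infty. \tag{2}$$

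In one dimension Polyakov's closure gives $\gamma=1/2$ [2], while Gotoh and Kraichnan [7] and E and Vanden Eijnden [6] arrive at $\gamma=1$.

Less is known for $d\ge2$. Gurarie and Migdal [8] and Bouchaud and Mézard [9] obtained the cubic exponential from an instanton, without the prefactor. Boldyrev [10] studied the PDF of the gradient matrix under a closure. Davoudi, Rastegar and Rahimi Tabar [11] included the continuity equation, and an angular ansatz reduced their three-dimensional equation to Polyakov's. They obtained a density correlator $r^{-7/2}$, interpreted as conditioned on the velocity increment, and a generating function that corresponds to $\gamma=1/2$. Naji and Rouhani [12] extended this to all $d$, with the same $\gamma$. There are general numerical methods for instanton prefactors [13], but we know of no published proof of (2) for $d\ge2$, nor of a value of $\gamma$ that includes the transverse dynamics.

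In this paper we prove that the PDF weighted by $\rho^m$ satisfies, for all $d\ge2$ and $m\le3/2$,

$$Q_m(\xi)=\big(C_m+o(1)\big)\,\xi^{\gamma_m}e^{-\xi^3/3B},\qquad 0<C_m<\infty, \tag{3}$$

$$\gamma_m=\Big(\frac32-m\Big)\chi-\frac d2,\qquad \chi=1+(d-1)\kappa,\qquad \kappa=\frac{\sqrt{33}-3}{6}. \tag{4}$$

The velocity PDF thus has $\gamma_0=(\sqrt{33}-1)/4$ in two dimensions and $\gamma_0=(\sqrt{33}-3)/2$ in three. The number $\chi$ is the exponent of the conditioned density.

Several ingredients come from earlier work. The number $\kappa$, the positive root of $\kappa^2+\kappa=2/3$, appears in [8] as the growth exponent of transverse perturbations of the instanton. The matrix Riccati equation and the average over directions are used in [9], and the one-dimensional master equation with shocks is analyzed in [6]. Our main new tool is a rotating frame in which the longitudinal gradient obeys the one-dimensional equation exactly.

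Section II constructs this frame and derives the master equation. Section III proves (3) with $C_m\ge0$, and Section IV shows that $C_m>0$. Section V treats the density at two points, and Section VI discusses the results and their limits.

## II. Master Equation in d Dimensions

On the torus $\mathbb R^d/2\pi\mathbb Z^d$ we consider

$$\partial_t u+(u\cdot\nabla)u=\nabla\dot\Phi,\qquad \partial_t\rho+\nabla\cdot(\rho u)=0,\qquad u=\nabla\phi . \tag{5}$$

The force potential is a Wiener process with finitely many Fourier modes:

$$\mathbb E\,d\Phi(x,t)\,d\Phi(x',t)=\sum_k K_k\cos k\cdot(x-x')\,dt,\qquad K_k>0 .$$

We assume that the force gradient is isotropic, as in [8,9,11]:

$$\sum_kK_k\,k_ik_jk_pk_q=\frac{2B}{3}\big(\delta_{ij}\delta_{pq}+\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp}\big). \tag{6}$$

For example, put weight $4B/3$ on each coordinate vector and spread weight $2B/3$ equally over the vectors $(\pm1,\dots,\pm1)$. We rescale time so that $B=1$.

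The inviscid solution is given, for $s<t$, by the variational principle [1,14]

$$\phi(x,t)=\min_{x(t)=x}\Big\{\phi(x(s),s)+\int_s^t\Big[\tfrac12|\dot x|^2dt'+d\Phi(x(t'),t')\Big]\Big\}, \tag{7}$$

where the last integral is defined pathwise by integration by parts. We treat two cases:

* **(S)** $u$ is a statistically stationary solution, independent of the future increments of $\Phi$. Such solutions are constructed in [14,15].
* **(I)** $\phi(\cdot,0)$ is a fixed $C^2$ function.

In both cases $\rho(\cdot,0)=1$. As in [5], $\rho$ denotes the density of the matter not yet absorbed by shocks.

The potential is semiconcave (see below), so by Alexandrov's theorem the symmetric matrix $A=\nabla u$ exists almost everywhere. For a unit vector $e$,

$$\frac{\Delta u}{r}=\frac{e\cdot[u(x+re)-u(x)]}{r}\longrightarrow a=e\cdot Ae\qquad(r\to0).$$

The bracket $\langle\cdot\rangle_t$ denotes the average at time $t$ over the force and over uniformly distributed $x$ and $e$. A *window* is a nonnegative function in $C_c^\infty(0,\infty)$. For a window $\eta$ of unit integral we define

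$$Q_m(d\xi)=\int\eta(t)\,\langle\rho^m\,\mathbf 1_{a\in d\xi}\rangle_t\,dt . \tag{8}$$

In case (S), $Q_0$ does not depend on $\eta$ and is the scaling function in (1).

**Theorem.** *Let $d\ge2$ and $m\le3/2$. In both cases (S) and (I), $Q_m$ has a continuous density on $(1,\infty)$, and (3) and (4) hold as $\xi\to+\infty$.*

We now fix $m$ and write $\gamma=\gamma_m$. The letter $C$ denotes constants that may change from line to line.

**Lagrangian representation.** Let $\mathcal N=1+\sup_{s\le t'\le t}\|\Phi(\cdot,t')-\Phi(\cdot,s)\|_{C^3}$. Comparison with a straight path shows that a minimizer in (7) has $\|\dot x\|_{L^2}\le C\mathcal N$. Deforming it linearly in time then shows that the minimal action is semiconcave in each endpoint, with constant $C\mathcal N^2$. Here $C$ depends on $t-s$. In particular, in both cases the eigenvalues of $A(\cdot,0)$ are bounded above by a random variable with all moments finite.

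Let $S_{s,t}$ be the set of positions at time $s$ of minimizers ending at time $t$. At each point of this set, $\phi(\cdot,s)$ lies between two touching paraboloids of uniformly bounded opening. Hence $u(\cdot,s)$ exists and is Lipschitz on $S_{s,t}$.

A minimizer starting from $q\in S_{0,t}$ is the characteristic

$$\dot X=V,\qquad dV=\nabla d\Phi(X,t),\qquad X_0=q,\quad V_0=u(q,0).$$

So $q\mapsto X_t$ is a Lipschitz map of $S_{0,t}$ onto the torus. Every point at which $\phi(\cdot,t)$ is differentiable has exactly one preimage.

For almost every $q$, the matrix $J_t=\partial X_t/\partial q$ solves $d\dot J=dW\,J$, where $W_t=\int_0^t\nabla^2d\Phi(X_s,s)$. By homogeneity, $W$ is a Brownian motion with covariance (6). Until $J$ degenerates, $A_t=\dot J_tJ_t^{-1}$ satisfies

$$dA=-A^2dt+dW,\qquad \det J_t=\exp\int_0^t\operatorname{tr}A\,ds. \tag{9}$$

For almost every $q\in S_{0,t}$ with $\det J_t\ne0$, the chain rule identifies $A_t$ with $\nabla u(X_t,t)$. For such $q$ the matrix $J_s$ is also invertible at all earlier times, since $X_t$ is a Lipschitz function of $X_s$ on $S_{0,t}$.

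Let $I_t$ be the indicator that $q\in S_{0,t}$ and $\det J\neq0$ on $[0,t]$. It is adapted and nonincreasing in $t$. Since $\rho(X_t,t)=1/\det J_t$, the area formula gives, for $g\ge0$,

$$\int\rho^m g(A)\,dx=\int I_t\,(\det J_t)^{1-m}g(A_t)\,dq. \tag{10}$$

**The rotating frame.** Attach to each particle a unit vector $n$, initially uniform, that turns at *half* the rate of a material line:

$$\dot n=\tfrac12\big(An-(n\cdot An)\,n\big). \tag{11}$$

Write $n=Ue_1$, where the orthogonal matrix $U$ solves $\dot U=\frac12(Ann^T-nn^TA)U$, and put

$$U^TAU=\begin{pmatrix}a&b^T\\ b&D\end{pmatrix}.$$

By isotropy, $\hat W=\int U^TdW\,U$ has the same law as $W$. The rotation adds to (9) the commutator of $U^TAU$ with $\frac12\begin{pmatrix}0&-b^T\\ b&0\end{pmatrix}$. The result is

$$\begin{aligned}
da&=-a^2\,dt+d\hat W_{11},\\
db&=-\tfrac12(3a+D)\,b\,dt+d\hat W_b,\\
dD&=-(D^2+2bb^T)\,dt+d\hat W_D .
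\end{aligned} \tag{12}$$

The term $-|b|^2$, which is present in a fixed frame, has cancelled from the first line.

The solution of (11) is $n_t=\Sigma n_0/|\Sigma n_0|$, where $\dot\Sigma=\frac12A\Sigma$ and $\Sigma_0=\mathrm{Id}$. The Jacobian of $n_0\mapsto n_t$ on the sphere is therefore

$$\frac{\det\Sigma}{|\Sigma n_0|^d}=\exp\frac12\int_0^t(\operatorname{tr}A-d\,a)\,ds .$$

Let $\lambda=(\operatorname{tr}A-a)/(d-1)$ be the mean transverse gradient. Combining this Jacobian with (10), we obtain

$$\langle\rho^m g(a,\lambda)\rangle_t=\mathbb E\iint I_t\,w_t\,g(a_t,\lambda_t)\,dq\,dn_0,\qquad w_t=\exp\int_0^t(c\lambda+c_0a)\,ds, \tag{13}$$

where

$$c=(d-1)\big(\tfrac32-m\big)\ge0,\qquad c_0=\tfrac{3-d}{2}-m,\qquad c\kappa+c_0=\gamma .$$

**The master inequality.** By (12) and Cauchy–Schwarz, the drift of $\lambda$ is at most $-\lambda^2$. We therefore introduce the operator

$$\mathcal M=\partial_a^2+\frac23\,\partial_a\partial_\lambda+\frac{d+1}{3(d-1)}\,\partial_\lambda^2-a^2\partial_a-\lambda^2\partial_\lambda+c\lambda+c_0a . \tag{14}$$

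Suppose that $g(t,a,\lambda)\ge0$ is smooth and nondecreasing in $\lambda$, and that $(\partial_t+\mathcal M)g\le R^+-R^-$ with $R^\pm\ge0$. Then

$$\langle\rho^mg\rangle_T+\int_0^T\langle\rho^mR^-\rangle_t\,dt\le\langle g\rangle_0+\int_0^T\langle\rho^mR^+\rangle_t\,dt. \tag{15}$$

To prove this, apply Itô's formula to $w_tg$. Stop at the first of three times: $T$, the time at which $I_t$ drops to zero, and the time at which $\|A\|$ reaches $\|A_0\|+j$. Discard the nonnegative contribution of the paths stopped before $T$. Then let $j\to\infty$ by monotone convergence and use (13).

For test functions independent of $\lambda$, (15) says that the instantaneous weighted PDF satisfies, in the sense of distributions,

$$\partial_tQ_m\le Q_m''+(\xi^2Q_m)'+\Big[\Big(\frac32-m\Big)\langle\nabla\!\cdot u\,|\,\xi\rangle-\frac d2\,\xi\Big]Q_m . \tag{16}$$

The conditional mean here carries the weight $\rho^m$. The deficit in (16) is the loss of matter into shocks.

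## III. PDF's in the Universal Region

We extract the tail from (15) in four steps.

**Step 1: polynomial moments.** Put $\omega(x)=(x+\sqrt{1+x^2})^{N_0}$ and $G=\omega(a)(1+\omega(\lambda))$. We have $|\omega'|+|\omega''|\le C\omega$ and $x^2\omega'/\omega\ge N_0(|x|-1)$. Hence $\mathcal MG\le CG$ whenever $N_0\ge\max(|c_0|,2c)$. Taking $g=e^{-Ct}G$ in (15) gives

$$\langle\rho^mG\rangle_t\le e^{Ct}\langle G\rangle_0<\infty . \tag{17}$$

This holds for arbitrarily large $N_0$.

**Step 2: the tail up to a power.** Let $y=\lambda/a$ for $a\ge1$. Choose a smooth nondecreasing function $\Theta(y)$ that equals $0$ for $y\le0$, equals $2$ for $y\ge1$, and equals $1$ only at $y=\kappa$. For $\beta\ge0$ define

$$\psi_\beta(y)=\exp\Big(\beta\int_0^y\frac{\Theta(y')\,dy'}{y'+1+\kappa}\Big),\qquad \ell=\psi_\beta'/\psi_\beta .$$

This function is nondecreasing, at least $1$, and of polynomial growth. It also satisfies $(1+|y|)|\psi_\beta'|+(1+y^2)|\psi_\beta''|\le C\psi_\beta$. For $f(a)>0$, direct differentiation gives, uniformly in $y$,

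$$\frac{\mathcal M(f\psi_\beta)}{f\psi_\beta}=\frac{f''-a^2f'}{f}+\Big(\frac23-2y\Big)\frac{\ell f'}{af}+a\big[(y-y^2)\ell+cy+c_0\big]+O(a^{-2}). \tag{18}$$

Take $f=a^{-p}e^{a^3/3}$ and use the factorization $\frac23-y-y^2=-(y-\kappa)(y+1+\kappa)$. Then (18) becomes

$$\frac{\mathcal M(f\psi_\beta)}{f\psi_\beta}=a\Big[\gamma+2-p+(y-\kappa)\big(c-\beta\Theta(y)\big)\Big]+O(a^{-2}). \tag{19}$$

For this step choose $\beta=\max(c,\frac32(d-1))$. Both $(y-\kappa)(c-\beta\Theta)$ and $(y-y^2)\ell+cy$ are then bounded above, for the given $m$ and also for $m=0$. So for large $N$ and $a_*$, the functions

$$H_1=a^{-N}e^{a^3/3}\psi_\beta,\qquad H_2=a^N\psi_\beta$$

satisfy $\mathcal MH_i\le-H_i$ on $a\ge a_*$, for both values of $m$.

The function $H^\Lambda=(H_1^{-1}+\Lambda^{-1}H_2^{-1})^{-1}$ satisfies the same inequality. Indeed, it is a concave, increasing function of $(H_1,H_2)$ that is homogeneous of degree one. Let $\zeta(a)$ rise smoothly from $0$ to $1$ on $[a_*,a_*+1]$. For large $N_0$,

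$$\mathcal M(\zeta H^\Lambda)\le-\zeta H^\Lambda+CG,\qquad \zeta H^\Lambda\le C\Lambda G,$$

with $C$ independent of $\Lambda\ge1$.

In case (S), first apply (15) with $m=0$. The two boundary terms are finite and equal, so $\langle\zeta H^\Lambda\rangle_0\le C\langle G\rangle_0$. Letting $\Lambda\to\infty$ gives $\langle\zeta H_1\rangle_0<\infty$. In case (I) this bound is immediate.

Now apply (15) with the given $m$, let $\Lambda\to\infty$, and use (17) on $1\le a\le a_*+1$. Since $\psi_c\le\psi_\beta$, we find for every $T$ that

$$\int_0^T\big\langle\rho^m a^{-N}e^{a^3/3}\psi_c(y)\,\mathbf 1_{a\ge1}\big\rangle_t\,dt<\infty. \tag{20}$$

**Step 3: convergence of the flux.** Put

$$h=a^{-\gamma-2}e^{a^3/3}\psi_c(y),\qquad \Gamma(y)=(y-\kappa)(\Theta(y)-1)\ge0 .$$

By (19), for smooth $\varphi(a)$,

$$\mathcal M(\varphi h)=h\Big[\varphi''+\big(a^2+O(a^{-1})\big)\varphi'+\big(-ca\Gamma+O(a^{-2})\big)\varphi\Big].$$

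For any window $\eta$, define the measure $\sigma_\eta(F)=\int\eta\,\langle\rho^mhF\,\mathbf 1_{a>1}\rangle_t\,dt$. Let $\eta_1\ge\eta+|\eta'|$ be another window. For nonnegative $\varphi\in C_c^\infty(1,\infty)$, the choice $g=\eta\varphi h$ in (15) gives

$$\sigma_\eta(-a^2\varphi')+c\,\sigma_\eta(a\Gamma\varphi)\le C\,\sigma_{\eta_1}\big(\varphi+|\varphi'|+|\varphi''|\big). \tag{21}$$

Let $\varphi$ rise from $0$ to $1$ inside $(1,2)$ and fall back to $0$ inside $(\xi/2,3\xi)$. Take the falling part to be a fixed profile in $a/\xi$ with strictly negative derivative on $[1,2]$. For $\xi\ge4$ we obtain

$$\xi\,\sigma_\eta(\xi\le a\le2\xi)+c\,\sigma_\eta(a\Gamma;\,2\le a\le\xi/2)\le C\,\sigma_{\eta_1}(a\le3\xi). \tag{22}$$

By (20), there is a half-integer $k$ such that $\sigma_\eta(a\le\xi)=O(\xi^k)$ for all windows. Summing (22) over dyadic intervals improves this to $O(\xi^{k-1})$ if $k>1$, and to $O(1)$ if $k<1$. After finitely many iterations, every $\sigma_\eta$ is seen to be finite. Returning to (22), we get

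$$\sigma_\eta(a\ge\xi)\le C/\xi,\qquad c\,\sigma_\eta(a\Gamma;\,a\ge2)<\infty . \tag{23}$$

Now let $\eta$ be the window in (8). For a probability density $\pi\in C_c^\infty(1,2)$, define the averaged flux

$$\mathcal J_\pi(\xi)=\xi^{-1}\sigma_\eta\big(a^2\pi(a/\xi)\big).$$

Given two such densities and $\xi'\ge2\xi$, use (21) with $\varphi'=\xi^{-1}\pi_1(a/\xi)-\xi'^{-1}\pi_2(a/\xi')$. By (23),

$$\mathcal J_{\pi_2}(\xi')\le\mathcal J_{\pi_1}(\xi)+C/\xi .$$

Thus $\limsup\mathcal J_{\pi_2}\le\liminf\mathcal J_{\pi_1}$. All the $\mathcal J_\pi$ therefore converge to a single finite limit $\mathcal J\ge0$.

For each $\epsilon>0$ we have $|y-\kappa|\le\epsilon+C_\epsilon\Gamma(y)$. Hence (23) also gives

$$c\,\xi\,\sigma_\eta\big(|y-\kappa|;\ \xi\le a\le2\xi\big)\to0. \tag{24}$$

Define $\mu(da)=a^{-\gamma-2}e^{a^3/3}Q_m(da)$ on $(1,\infty)$, so that $\mu(F)=\sigma_\eta(F/\psi_c)$. The function $1/\psi_c$ is Lipschitz with constant at most $2c$. It follows from (24) that

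$$\xi^{-1}\int a^2\pi(a/\xi)\,\mu(da)\longrightarrow C_m:=\mathcal J/\psi_c(\kappa). \tag{25}$$

**Step 4: pointwise asymptotics.** Apply (15) to $g=\eta\varphi\,a^{-\gamma-2}e^{a^3/3}$, using (19) with $\beta=0$. With $v(a)=a^2-2(\gamma+2)/a$, we obtain for nonnegative $\varphi\in C_c^\infty(1,\infty)$

$$\int(\varphi''+v\varphi')\,d\mu\ge-\varepsilon(\varphi),\qquad \varepsilon(\varphi)=C\sigma_{\eta_1}(\varphi)+c\,\sigma_\eta(a|y-\kappa|\varphi).$$

The measure $\varepsilon$ is locally finite. By (23) and (24), $\varepsilon([\xi,2\xi])\to0$.

The distribution $j=v\mu-\mu'$ therefore satisfies $j'\le\varepsilon$. So $j$ has locally bounded variation, and $\mu$ has a locally Lipschitz density. Moreover,

$$j(a')\le j(a)+o(1)\qquad\text{for } a\le a'\le2a,\ a\to\infty .$$

By (25) and an integration by parts, $\xi^{-1}\int\pi(a/\xi)j(a)\,da\to C_m$. Comparing $j(a)$ with these averages for $\xi=a$ and $\xi=a/2$ shows that $j(a)\to C_m$.

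Finally we solve $\mu'=v\mu-j$. The homogeneous solution is excluded because $\mu$ has finite mass. Hence

$$\mu(a)=\int_a^\infty j(a')\exp\Big(-\int_a^{a'}v\Big)\,da'=\frac{C_m+o(1)}{a^2}.$$

This proves (3) with $0\le C_m<\infty$.

## IV. Shocks and Positivity of the Amplitude

If shocks absorbed almost all strongly expanding particles, $C_m$ would vanish. We exclude this by showing that the force which produces the expansion also protects the particle from shocks.

**Starting points.** Choose $t_0$ with $\eta(t_0)>0$. Call a point $x$ *good* if, at time $t_0$,

$$\|A(x)\|\le M,\qquad \phi(x+z)\ge\phi(x)+u(x)\cdot z-\tfrac M2|z|^2\quad\text{for all }z\in\mathbb R^d. \tag{26}$$

Since $\phi$ is bounded and twice differentiable almost everywhere, almost every point is good for some $M$. By (10), we can fix $M$ so that the particles which survive to $t_0$ and lie at a good point have positive measure. Their weights $w_{t_0}$ are positive.

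Condition on the past of such a particle and measure time from $t_0$. Let $L$ be a large constant, chosen depending on $M$, $\eta$ and the forcing but not on $\xi$. Put $T=1.2/L$. For large $L$, the window $\eta$ is bounded below on $[0,T]$, and $T\le1/(M+2)$.

**Change of measure.** For $\xi\gg L$, let $\tau$ be the smaller of $T$ and the first time that $\|A\|\ge4\xi$. Put $p_t=a_t^2+L^2$ for $t\le\tau$, and $p_t=0$ afterwards. Define a new measure $\tilde{\mathbb P}$ by the density

$$Z_t=\exp\Big(\int_0^tp\,d\hat W_{11}-\int_0^tp^2ds\Big).$$

The potential seen from the particle, $\Psi(z,t)=\int_0^td\Phi(X_s+z,s)$, has the same law as $\Phi$. By Girsanov's theorem, the processes

$$\tilde\Psi=\Psi+\int_0^tp\sum_kK_k(k\cdot n)^2\cos(k\cdot z)\,ds,\qquad \tilde W=\hat W-\tfrac23(\mathrm{Id}+2e_1e_1^T)\int_0^tp\,ds$$

have the laws of $\Phi$ and $W$, respectively, under $\tilde{\mathbb P}$. Itô's formula and (12) give, for $t\le\tau$,

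$$\log Z_t=\frac{a_t^3-a_0^3}{3}-2\int_0^ta\,ds+L^2\tilde W_{11}+L^4t. \tag{27}$$

Let $\Omega_0$ be the event that $\|\tilde W\|\le1$ and $\sup_z\|\nabla^2\tilde\Psi\|\le1$ throughout $[0,T]$. For large $L$ we have $\tilde{\mathbb P}(\Omega_0)\ge1/2$. From now on we work on $\Omega_0$, with $t\le\tau$.

**The particle remains a minimizer.** Any competing path in (7) can be written as $X_s+z_s$ with $z_t=0$. Put

$$R(z,s)=\tilde\Psi(z,s)-\tilde\Psi(0,s)-z\cdot\nabla\tilde\Psi(0,s).$$

Using $dV=\nabla d\Psi(0,s)$ and integrating by parts, we find that the action of the competitor minus that of $X$ equals

$$\begin{aligned}
&\phi(X_0+z_0)-\phi(X_0)-V_0\cdot z_0+\tfrac12\int_0^t|\dot z|^2ds-\int_0^t\nabla R(z_s,s)\cdot\dot z_s\,ds\\
&\qquad+\int_0^tp\sum_kK_k(k\cdot n)^2\big(1-\cos k\cdot z_s\big)\,ds .
\end{aligned} \tag{28}$$

The last term, which contains the large force, is nonnegative. We also have $|\nabla R(z,s)|\le|z|$, and both $|z_0|^2$ and $\int_0^t|z||\dot z|\,ds$ are at most $t\int_0^t|\dot z|^2ds$. By (26), the expression (28) is therefore at least

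$$\Big(\frac12-\frac{Mt}2-t\Big)\int_0^t|\dot z|^2ds\ge0 .$$

So $X$ is a minimizer. Since $A$ is bounded up to time $\tau$, we conclude that $I_t=1$.

**The gradient follows the instanton.** With $Y=D-\kappa a\,\mathrm{Id}$, equations (12) become

$$\begin{aligned}
da&=(a^2+2L^2)\,dt+d\tilde W_{11},\\
db&=-\tfrac12\big((3+\kappa)a+Y\big)b\,dt+d\tilde W_b,\\
dY&=-\big(2\kappa aY+Y^2+2bb^T+(2\kappa-\tfrac23)L^2\,\mathrm{Id}\big)\,dt+d\tilde W_D-\kappa\,\mathrm{Id}\,d\tilde W_{11}.
\end{aligned} \tag{29}$$

Note that $0<2\kappa-\frac23<\frac14$. The function $\bar a=a-\tilde W_{11}$ is increasing, so $a\ge-M-1$. It satisfies

$$\dot{\bar a}=a^2+2L^2=\big(1+O(L^{-1})\big)(\bar a^2+2L^2).$$

Such a function blows up by time $(\pi/2\sqrt2+o(1))/L$, which is less than $T$ for large $L$. Hence $\tau<T$.

To control $b$ and $Y$ we use a consequence of variation of constants. If $dx=(-\alpha_tx+F_t)\,dt+d\mathcal B_t$, with scalar $\alpha_t\ge0$ and $\mathcal B_0=0$, then

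$$\|x_t\|\le\|x_0\|+\int_0^t\|F\|\,ds+2\sup_{s\le t}\|\mathcal B_s\| .$$

Apply this to (29), treating the positive part of $a$ as the damping. As long as $\|Y\|\le L$, Gronwall's inequality gives $|b|\le C_M$, and then

$$\|Y_t\|\le C_M+\int_0^t\big(\|Y\|^2+L^2/4\big)\,ds .$$

Here $C_M$ does not depend on $L$. Comparison with the scalar Riccati equation gives $\|Y\|\le\frac L2\tan(0.6+o(1))<L/2$ for large $L$. These bounds therefore persist up to time $\tau$. It follows that $a_\tau\ge3\xi$, so $a$ crosses the interval $[\xi,2\xi]$ before $\tau$.

**Conclusion.** The first line of (29) gives $\frac d{dt}\log(\bar a+L)=a+O(L)$. When $a_t\ge\xi$, we thus have $\int_0^ta\,ds=\log a_t+O(1)$, uniformly in $\xi$. Moreover,

$$c\lambda+c_0a=\gamma a+\frac{c}{d-1}\operatorname{tr}Y,\qquad \int_0^t\|Y\|\,ds\le1 .$$

Together with (27), these estimates give

$$w_t\,Z_t^{-1}\,a_t^{-\gamma}e^{a_t^3/3}\ge\epsilon_0\,w_0\,a_t^2,$$

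where $\epsilon_0>0$ is independent of $\xi$.

Insert (13) into the left side of (25). Keep only the good starting points and the times $t\le\tau$, change to $\tilde{\mathbb P}$, and restrict to $\Omega_0$. Since $d\bar a=(a^2+2L^2)\,dt$ and $|a-\bar a|\le1$,

$$\xi^{-1}\int_0^\tau a_t^2\,\pi(a_t/\xi)\,dt\longrightarrow1$$

uniformly on $\Omega_0$. The left side of (25) is therefore bounded away from zero. Hence $C_m>0$, and the Theorem is proved. ∎

## V. Density Correlations in the Universal Region

Sample $t$ with density $\eta$, and put $\rho_1=\rho(x,t)$ and $\rho_2=\rho(x+re,t)$. Translations are continuous in measure, so as $r\to0$,

$$(\Delta u/r,\ \rho_1,\ \rho_2)\to(a,\ \rho,\ \rho)$$

in probability. Since $a$ has no atoms on $(1,\infty)$, conditioning on $\Delta u>\xi r$ becomes conditioning on $a>\xi$ in this limit.

We have $\gamma_m-\gamma_0=-m\chi$. Integrating (3) therefore gives, for every $m\le3/2$,

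$$\big\langle(\xi^{\chi}\rho)^m\,\big|\,a>\xi\big\rangle\longrightarrow C_m/C_0\qquad(\xi\to\infty). \tag{30}$$

The left side is the moment generating function of $\log(\xi^\chi\rho)$. Curtiss's theorem [16] says that if moment generating functions converge to a finite limit on an interval around zero, then the distributions converge. This gives the following result.

**Corollary.** *Condition on $\Delta u>\xi r$, and let first $r\to0$ and then $\xi\to\infty$. Then*

$$(\Delta u/r)^{2\chi}\,\rho_1\rho_2\ \Longrightarrow\ \varrho^2 \tag{31}$$

*in distribution. The random variable $\varrho$ is positive and finite, with $\mathbb E\varrho^m=C_m/C_0$ for $m<3/2$.*

In three dimensions $2\chi=2\sqrt{33}/3\approx3.83$.

The Theorem also gives the generating function at large argument. The range $a\le1$ contributes $O(e^z)$ by (17), so Laplace's method yields

$$\int e^{z\xi}\,Q_m(d\xi)=\big(\sqrt\pi\,C_m+o(1)\big)\,z^{\gamma_m/2-1/4}\exp\big(\tfrac23z^{3/2}\big),\qquad z\to+\infty. \tag{32}$$

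## VI. Discussion

Equation (16) shows how far the one-dimensional reduction proposed in [11,12] is valid. For the weight $\rho^{3/2}$ the divergence drops out. Apart from the loss into shocks, the longitudinal PDF then obeys an equation of Polyakov's form in every dimension.

For other weights the conditional divergence remains. The angular ansatz of [11,12] amounts formally to replacing it by $d\,\xi$, as if the expansion were isotropic. By (24), the transverse rate in the tail is $\kappa\xi\approx0.457\,\xi$ instead. As a result, the generating function (32) of the velocity difference is not a pure exponential, and its prefactor depends on the dimension.

The power $r^{-7/2}$ is not integrable at the origin in three dimensions. It therefore cannot describe the correlator of a finite mass down to $r=0$. At a given large positive gradient, the Corollary gives the correct conditional scaling, with the product of densities decreasing as $(r/\Delta u)^{2\chi}$.

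The results have several limits.

* The limit $r\to0$ is taken before $\xi\to\infty$, and the PDF is averaged over directions. It is also averaged over a time window, which is immaterial for the stationary velocity PDF.
* The amplitudes $C_m$ are not computed. They involve the probability of escaping the shocks at moderate gradients.
* The mean of $\rho_1\rho_2$ corresponds to $m=2$ and is not covered by the Theorem. For $m>3/2$ the coefficient $c$ is negative and the comparison argument of Section III fails. For this moment, (30), the limit law and Fatou's lemma give only $\liminf\xi^{2\chi}\langle\rho^2\,|\,a>\xi\rangle\ge\mathbb E\varrho^2>0$. A matching upper bound remains open.
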